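\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem*{ThmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\title[Degrees without coverings]{Degrees and finite representation type
without coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16G70}

\begin{document}

\begin{abstract}
Chaio, Le Meur and Trepode characterized the representation-finite algebras
over an algebraically closed field by the finiteness of the degrees of certain
irreducible morphisms. We give a short proof of their theorem. The covering
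theory is replaced by a single induction on the powers of the radical, for
which the existence of almost split sequences is enough. The argument applies
to every artin algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an artin algebra and let $\rad$ be the radical of the category
$\md A$ of finitely generated right $A$-modules. Composition with an
irreducible morphism $f\colon X\to Y$ sends $\rad^m$ into $\rad^{m+1}$, and
Liu's degrees \cite{L92} record the first level at which some morphism is sent
deeper than expected. Namely, the \emph{left degree} of $f$ is
\[
d_l(f)=\inf\{m\geqslant 1 \mid fh\in\rad^{m+2}\text{ for some }
h\colon Z\to X\text{ in }\rad^m\setminus\rad^{m+1}\},
\]
where $\inf\emptyset=\infty$. Composing on the other side gives the
\emph{right degree} $d_r(f)$. Liu used these numbers to describe
Auslander-Reiten components. Chaio, Le Meur and Trepode then discovered that
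they detect the representation type. The main theorem of \cite{CLT11} is the
following statement in the case of a connected finite dimensional algebra over
an algebraically closed field.

\begin{ThmA}
For an artin algebra $A$, each of these conditions implies the other four.
\begin{enumerate}[(a)]
\item The algebra $A$ is representation-finite.
\item $d_r(\rad P\hookrightarrow P)<\infty$ whenever $P$ is indecomposable
projective.
\item $d_l(I\twoheadrightarrow I/\soc I)<\infty$ whenever $I$ is
indecomposable injective.
\item $d_l(f)<\infty$ whenever $f$ is an irreducible epimorphism whose domain
or codomain is indecomposable.
\item $d_r(f)<\infty$ whenever $f$ is an irreducible monomorphism whose domain
or codomain is indecomposable.
\end{enumerate}
\end{ThmA}

A simple $P$ or $I$ imposes no condition in (b) or (c), since the corresponding
morphism is zero and hence not irreducible.

The difficulty of the theorem lies in passing from the first to the second of
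the following properties of an indecomposable injective module $I$:
\begin{enumerate}[(1)]
\item the morphism $I\to I/\soc I$ has finite left degree;
\item the inclusion $\soc I\to I$ lies outside some power of the radical.
\end{enumerate}
Indeed, (1) provides a composite which vanishes only modulo a power of the
radical, and to reach the kernel one needs a composite which is zero. Once (2)
is known for every $I$, finite representation type follows easily; see
\cite[Section~4]{CLT11} and, for artin algebras, the work of Chaio and Liu
\cite{CL13}.

In \cite{CLT11}, the passage from (1) to (2) requires the generic covering of
an Auslander-Reiten component, the construction of well-behaved functors with
prescribed values on its mesh category, and a theorem comparing radical layers
along these functors. The same authors extended this method, and the theorem,
to perfect fields \cite{CLT19a,CLT19b}. They also point out in \cite{CLT19b}
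that, over an algebraically closed field, the relation between degrees and
kernels can be found in the theory of radical layers of Igusa and Todorov
\cite[Theorem~6.2]{IT84}. That theory rests on an existence theorem for
ladders, which Iyama \cite{I05} later simplified and generalized.

The proof given here needs no covering, no ladder and no description of the
radical layers. It comes from one statement about an \emph{arbitrary} morphism
$f$ in the radical (Proposition~\ref{prop:main}): if $fh\in\rad^{n+1}$ for some
$h\notin\rad^n$, then $f'h'=0$ for some $h'\notin\rad^n$ and some $f'$
congruent to $f$ modulo $\rad^2$. In this generality the statement admits a
direct induction on $n$. It yields (1)$\Rightarrow$(2) because changing
$I\to I/\soc I$ modulo $\rad^2$ does not change its kernel.

Three ideas in the argument have earlier sources. Changing $f$ modulo $\rad^2$
in order to obtain a suitable kernel appears in
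\cite[Theorems~A and~B]{CLT19b}. These are the results closest to
Proposition~\ref{prop:main}; they are proved with coverings, over a perfect
field and for morphisms subject to a homogeneity condition. Lowering $n$ by
moving to the opposite side of an almost split sequence is Liu's argument
\cite[1.2]{L92}, and it is also the basic step of a ladder \cite{IT84}.
Absorbing an error term in $\rad^2$ into an automorphism is the idea behind
Iyama's special morphisms \cite{I05}. Our contribution is the inductive
statement which makes these ideas suffice by themselves. No result of the
papers just cited is used in the proofs.

Section~\ref{sec:prelim} gathers elementary facts on the radical and on almost
split morphisms. Section~\ref{sec:degree} contains the induction and the
implication (1)$\Rightarrow$(2). Theorem~A is deduced in
Section~\ref{sec:finite}.

\section{Preliminaries}
\label{sec:prelim}

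\subsection{Conventions on morphisms}

Throughout, $A$ is an artin algebra and all modules belong to $\md A$. A
morphism is \emph{radical} if its matrix, with respect to decompositions of its
domain and codomain into indecomposables, has no invertible entry. For a
morphism with indecomposable domain (or codomain), this means that it is not a
section (or not a retraction, respectively). The radical morphisms form the
ideal $\rad$, and $1+r$ is invertible for every radical endomorphism $r$. We
set $\rad^0=\Hom_A$ and $\rad^{n+1}=\rad\cdot\rad^n$. A morphism $f$ is
\emph{irreducible} if it is neither a section nor a retraction and if $f=ba$
forces $a$ to be a section or $b$ to be a retraction.

Given $f,f'\colon X\to Y$, we call $f'$ a \emph{perturbation} of $f$ if
$f'-f\in\rad^2(X,Y)$. This is an equivalence relation, and a perturbation of a
radical morphism is radical.

\begin{lem}
\label{lem:split}
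For every morphism $s\colon X\to E$ there are decompositions $X=X_0\oplus X_1$
and $E=E_0\oplus E_1$ such that $s=s_0\oplus s_1$, where $s_0\colon X_0\to E_0$
is radical and $s_1\colon X_1\to E_1$ is invertible.
\end{lem}

\begin{proof}
If $s$ is not radical, its matrix has an invertible entry. Use this entry to
clear the rest of its row and column, and repeat with the remaining block.
\end{proof}

\subsection{Almost split morphisms}

We use the existence theorem for almost split sequences
\cite[Chapter~V, \S1]{ARS95}: if $Y$ is indecomposable and not projective, then
there is a non-split exact sequence
$0\to K\xrightarrow{u}E\xrightarrow{p}Y\to 0$ with $K$ indecomposable, such
that every non-retraction with codomain $Y$ factors through $p$ and every
non-section with domain $K$ factors through $u$.

\begin{lem}
\label{lem:sequence}
For every module $Y$ there is an exact sequence
$0\to K\xrightarrow{u}E\xrightarrow{p}Y$, with $u$ and $p$ radical, such that:
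\begin{enumerate}[(a)]
\item every radical morphism with domain $K$ factors through $u$;
\item $\rad^{n+1}(Z,Y)=p\rad^n(Z,E)$ for every module $Z$ and every
$n\geqslant 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $Y$ into indecomposables. Take the almost split sequence for each
non-projective summand and the sequence $0\to 0\to\rad P\hookrightarrow P$ for
each projective summand $P$. Their direct sum satisfies (a), and (b) for $n=0$.
The other cases of (b) follow because $\rad^{n+1}=\rad\cdot\rad^n$.
\end{proof}

\begin{lem}
\label{lem:rigid}
Let $u\colon K\to E$ be a morphism through which every radical morphism with
domain $K$ factors. Then every perturbation $u'$ of $u$ equals $(1+r)u$ for
some $r\in\rad(E,E)$. In particular, $\Ker u'=\Ker u$.
\end{lem}

\begin{proof}
Write $u'-u=\sum_ib_ia_i$ with $a_i$ and $b_i$ radical. Then $a_i=c_iu$ for
some $c_i$, and we take $r=\sum_ib_ic_i$. The kernels agree because $1+r$ is
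invertible.
\end{proof}

\section{Left degrees and kernels}
\label{sec:degree}

The following proposition takes the place of covering theory. None of the
modules in it is assumed to be indecomposable.

\begin{prop}
\label{prop:main}
Let $n\geqslant 0$, let $f\colon X\to Y$ be a radical morphism, and let
$h\colon Z\to X$ be such that
\[
h\notin\rad^n\qquad\text{and}\qquad fh\in\rad^{n+1}.
\]
Then there are a perturbation $f'$ of $f$ and a morphism $h'\colon Z'\to X$
such that
\[
h'\notin\rad^n\qquad\text{and}\qquad f'h'=0.
\]
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ no such $h$ exists, so there is nothing to
prove. Let $n\geqslant 1$ and assume the statement for $n-1$ and for all
radical morphisms. Let $0\to K\xrightarrow{u}E\xrightarrow{p}Y$ be as in
Lemma~\ref{lem:sequence} and write $f=ps$ with $s\colon X\to E$.

Suppose first that $s$ is not a section. By Lemma~\ref{lem:split}, we have
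$X=X_0\oplus X_1$ with $X_0\neq 0$ and $s|_{X_0}$ radical. Then
$f|_{X_0}\in\rad^2$. So the morphism $f'$ which is zero on $X_0$ and equal to
$f$ on $X_1$ is a perturbation of $f$. The inclusion $h'\colon X_0\to X$ is not
radical and $f'h'=0$, as required.

Suppose now that $s$ is a section. We may assume that $E=X\oplus W$ and
$s=[1,0]^t$. Write $u=[v,g]^t$, so that $v$ and $g$ are radical:
\[
\xymatrix@R=1ex{
&W\ar[rd]&\\
K\ar[ru]^{g}\ar[rd]_{v}&&Y.\\
&X\ar[ru]_{f}&
}
\]
By Lemma~\ref{lem:sequence}(b), we have $psh=fh=pa$ for some
$a\in\rad^n(Z,E)$. Hence $sh-a=uk$ for some $k\colon Z\to K$. The two
components of this equality give
\[
h-vk\in\rad^n\qquad\text{and}\qquad gk\in\rad^n .
\]
Since $h\notin\rad^n$ and $v$ is radical, we have $k\notin\rad^{n-1}$. The
induction hypothesis therefore applies to the pair $(g,k)$. It provides a
perturbation $g'$ of $g$ and a morphism $k'\colon Z'\to K$ such that
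$k'\notin\rad^{n-1}$ and $g'k'=0$.

The morphism $u'=[v,g']^t$ is a perturbation of $u$. By Lemma~\ref{lem:rigid},
we have $u'=(1+r)u$ with $r\in\rad(E,E)$. Set
\[
f'=p(1+r)^{-1}s\qquad\text{and}\qquad h'=vk'.
\]
Then $f-f'=pr(1+r)^{-1}s\in\rad^2$. Moreover $sh'=u'k'$ because $g'k'=0$, and
so
\[
f'h'=p(1+r)^{-1}u'k'=puk'=0.
\]

It remains to see that $h'\notin\rad^n$. Otherwise $u'k'=sh'\in\rad^n$, and the
induction hypothesis applies to the pair $(u',k')$. It provides a perturbation
$u''$ of $u'$ and a morphism $k''\notin\rad^{n-1}$, necessarily non-zero, such
that $u''k''=0$. But $u''$ is also a perturbation of the monomorphism $u$, so
it is a monomorphism by Lemma~\ref{lem:rigid}. This is a contradiction.
\end{proof}

\begin{rem}
Even if $f$ is irreducible and $X$ is indecomposable, the morphism
$g\colon K\to W$ may be zero, or may have decomposable domain and codomain.
This is why the proposition is stated for all radical morphisms. The same
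generality allows the second use of the induction hypothesis, in the last
paragraph of the proof, where one would otherwise invoke the radical layers
theorem of \cite{IT84,I05}.
\end{rem}

We now obtain the implication (1)$\Rightarrow$(2) of the introduction.

\begin{cor}
\label{cor:socle}
Let $I$ be a non-simple indecomposable injective module. The projection
$\pi\colon I\to I/\soc I$ is irreducible. If $d_l(\pi)=m<\infty$, then the
inclusion $\iota\colon\soc I\to I$ does not lie in $\rad^{m+1}$.
\end{cor}

\begin{proof}
A morphism with domain $I$ which does not vanish on the simple module $\soc I$
is a monomorphism, hence a section. Thus every radical morphism with domain $I$
factors through $\pi$. Since $I$ is indecomposable and $0\neq\soc I\neq I$, the
morphism $\pi$ is neither a section nor a retraction; in particular it is
radical. If $\pi=ba$ and $a$ is not a section, then $a=c\pi$ for some $c$, and
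$bc=1$ because $\pi$ is onto. So $\pi$ is irreducible.

Assume that $d_l(\pi)=m$. Proposition~\ref{prop:main}, with $n=m+1$, gives a
perturbation $\pi'$ of $\pi$ and a morphism $h'\notin\rad^{m+1}$ such that
$\pi'h'=0$. By Lemma~\ref{lem:rigid}, we have $\Ker\pi'=\soc I$. Hence $h'$
factors through $\iota$, and $\iota\notin\rad^{m+1}$.
\end{proof}

\section{Representation-finite algebras}
\label{sec:finite}

One more lemma is needed. It is known (see \cite[Section~4]{CLT11} and
\cite{CL13}), and we include its short proof.

\begin{lem}
\label{lem:finite}
Let $n\geqslant 1$. Assume that the inclusion $\soc I\to I$ lies outside
$\rad^n$ for every indecomposable injective $I$. Then $A$ is
representation-finite.
\end{lem}

\begin{proof}
For each indecomposable injective $I$, put $E_0(I)=I$ and define recursively
$p_j\colon E_{j+1}(I)\to E_j(I)$ to be the morphism $p$ of
Lemma~\ref{lem:sequence} for $Y=E_j(I)$.

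Let $M$ be indecomposable. Choose a simple submodule $S$ of $M$ and extend its
injective hull $S\to I$ to a morphism $t\colon M\to I$. By hypothesis the
restriction of $t$ to $S$ lies outside $\rad^n$, so $t\notin\rad^n$. If $M$
were isomorphic to a direct summand of none of $E_0(I),\ldots,E_{n-1}(I)$, then
all morphisms from $M$ to these modules would be radical. We could then lift
$t$ successively through $p_0,\ldots,p_{n-1}$, which would give $t\in\rad^n$.
So $M$ is isomorphic to a direct summand of some $E_j(I)$ with $j<n$. Up to
isomorphism there are finitely many $I$, and therefore finitely many such
summands.
\end{proof}

Everything is now in place for the theorem announced in the introduction.

\begin{ThmA}
For an artin algebra $A$, each of these conditions implies the other four.
\begin{enumerate}[(a)]
\item The algebra $A$ is representation-finite.
\item $d_r(\rad P\hookrightarrow P)<\infty$ whenever $P$ is indecomposable
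projective.
\item $d_l(I\twoheadrightarrow I/\soc I)<\infty$ whenever $I$ is
indecomposable injective.
\item $d_l(f)<\infty$ whenever $f$ is an irreducible epimorphism whose domain
or codomain is indecomposable.
\item $d_r(f)<\infty$ whenever $f$ is an irreducible monomorphism whose domain
or codomain is indecomposable.
\end{enumerate}
\end{ThmA}

\begin{proof}
(a)$\Rightarrow$(d). Let $G$ be the direct sum of a complete set of
indecomposable modules. Every module is a direct summand of a power of $G$, and
the artin algebra $\End_A(G)$ has nilpotent radical. Hence the ideal $\rad$ is
nilpotent.

Let $f\colon X\to Y$ be an irreducible epimorphism and let
$\kappa\colon\Ker f\to X$ be the inclusion. Then $\kappa\neq 0$, because $f$ is
not invertible. Also, $\kappa$ is radical. Indeed, otherwise $\Ker f$ would
contain a non-zero direct summand $U$ of $X$, by Lemma~\ref{lem:split}. In the
factorization $X\to X/U\to Y$ of $f$, the first morphism would be a retraction
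and not a section. By irreducibility the second would be a retraction, and then
so would $f$, which is excluded. Thus $\kappa\in\rad^m\setminus\rad^{m+1}$ for
some $m\geqslant 1$, and $f\kappa=0$ gives $d_l(f)\leqslant m$.

(d)$\Rightarrow$(c). For $I$ non-simple, $I\to I/\soc I$ is an irreducible
epimorphism with indecomposable domain, by Corollary~\ref{cor:socle}.

(c)$\Rightarrow$(a). For each indecomposable injective $I$, the inclusion
$\soc I\to I$ lies outside some power of the radical. This follows from
Corollary~\ref{cor:socle} if $I$ is not simple, and otherwise the inclusion is
the identity. As there are finitely many $I$ up to isomorphism, one power
serves for all of them, and Lemma~\ref{lem:finite} applies.

Hence (a), (c) and (d) are equivalent for every artin algebra. The standard
duality between $\md A$ and $\md A^{\mathrm{op}}$ preserves indecomposability,
irreducibility and the powers of the radical, and it exchanges left and right
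degrees. It transforms (a), (b) and (e) for $A$ into (a), (c) and (d) for
$A^{\mathrm{op}}$, respectively. So (a), (b) and (e) are equivalent as well.
\end{proof}

\end{document}
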